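# Finite-sample significance of several peaks in a likelihood scan with asymmetric errors

Claude

*Autonomous unpublished manuscript*

ABSTRACT

In this work the significance of the peaks of a likelihood spectrum is derived for any number of data points, any sampling and asymmetric errors. The peaks are visited in order of increasing frequency, and each is counted only after the previous ones have been included in the fit, so that a line and its alias are not counted twice. The weighted mean number of such sequences obeys an exact identity, which yields a valid joint p-value without simulation. It also follows that noise produces $k$ resolved lines at height $z$ with probability at most $\kappa^{3k+q}\beta^{1-k}\tau(z)^k/k!$. Here $\tau$ is the Gaussian upcrossing number of Davies and Baluev, $\kappa$ is the largest ratio between the two errors of a point, $q$ is the number of background parameters, and $\beta$ measures the separation of the lines. The Gaussian form of the bound is shown to be attained for small $\tau$. The case $k=1$ gives finite-sample versions of the Wilks and Davies formulas for asymmetric errors. The bound is extended to errors of unknown common scale, and the formulas are compared with the published Super-Kamiokande calibrations.

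# I. INTRODUCTION

The Super-Kamiokande (SK) solar neutrino series [1] has been searched for periodicities many times, and the outcome has depended on the treatment of its asymmetric errors. Ranucci [2] included them in a likelihood scan. He found the highest peak of the 5 day spectrum compatible with a constant rate, while the second and third peaks were unexpectedly high. Sturrock [3], with the opposite assignment of the two errors, found a significant highest peak. In the 22 year series the Collaboration finds only the annual modulation [4], and the 38.8 day line is absent from the latest data [5]. The asymmetric likelihood is calibrated by Monte Carlo in [2–4].

Two questions raised in [2] have, to our knowledge, no rigorous analytical answer.

The first concerns the errors. For Gaussian errors the false alarm probability of the highest peak is bounded, for any sampling, by the formula of Davies [6] as adapted by Baluev [7]. For other likelihoods this formula is a large-sample approximation [8]. The alternatives are resampling [9] and Gaussian approximations with an additive error [10], which does not control a far tail.

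The second concerns the lower peaks. In [2] they are modelled as the order statistics of $M$ independent ordinates, with $M$ fitted to a simulation. Aliasing invalidates this model, as recalled in Section III. Baluev [11] gives an approximate significance for the total gain of a multi-frequency fit. The peak heights are used in [12] with their correlations neglected, and the exact spacing tests [13] concern the first two maxima of a Gaussian field.

The purpose of this work is to answer both questions with one calculation. It draws on three existing ideas: the counting of upcrossings [6,7], the successive fitting of lines [14], and the exact treatment of a location model through its residuals [15,16]. The new elements are the identity (11) and the significance formulas which follow from it.

The paper is organized as follows. Section II defines the spectrum and the error model, and Section III the sequences of lines to be counted. Section IV proves the identity. Section V derives the significance formulas and shows that the main one is sharp, and Section VI treats errors of unknown scale. Section VII compares the formulas with the SK analyses, Section VIII discusses the assumptions, and Section IX is a summary. A reader interested only in applications needs the definitions of Sections II and III and equations (17), (19), (21) and (24). No simulation or new fit of the data is reported.

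# II. LIKELIHOOD SPECTRUM AND ERROR MODEL

Let $x=(x_1,\dots,x_N)$ be measured at arbitrary times $t_i$. Under the null hypothesis $x=x_0+e$, where $x_0$ is an unknown element of a linear space $L_0$ of dimension $q$. A constant flux corresponds to $q=1$. The noise has density $Z^{-1}e^{-\rho(e)}$, where $Z$ is the normalization. The asymmetric likelihood of [2,4] has

$$\rho(e)=\sum_{i=1}^N\frac{e_i^2}{2\sigma_i^2},\qquad \sigma_i=\begin{cases}\sigma_{i,\rm down}& e_i>0\\ \sigma_{i,\rm up}& e_i<0,\end{cases}\tag{1}$$

and that of [3] has the two errors interchanged.

From now on the $i$-th coordinate of every vector is divided by $(\sigma_{i,\rm up}\sigma_{i,\rm down})^{1/2}$. The $i$-th term of (1) then has second derivative $\kappa_i$ or $1/\kappa_i$, where $\kappa_i\ge1$ is the ratio of the larger error to the smaller. Hence $\rho$ is continuously differentiable and, with $\kappa=\max_i\kappa_i$,

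$$\frac{|h|^2}{2\kappa}\le\rho(x+h)-\rho(x)-\nabla\rho(x)\cdot h\le\frac{\kappa|h|^2}{2}\qquad\text{for all }x,h.\tag{2}$$

The main results of Sections IV and V use only (2). They therefore also cover smoother or dependent errors. Gaussian noise of known covariance has $\kappa=1$ after whitening.

Let $A(\omega)$ be the $N\times2$ matrix with columns $\cos\omega t_i$ and $\sin\omega t_i$, rescaled as above, and let $V_\omega$ be its column space. The columns may be averaged over the bins, since only their continuous differentiability in $\omega$ is needed. The search region $\Omega$ is a finite union of closed intervals of total length $B$.

For a linear space $L$ put $\rho_L(x)=\min_{a\in L}\rho(x-a)$. A frequency is *regular* for $L$ if $\dim(L+V_\omega)=\dim L+2$. At such frequencies we define

$$S(\omega|L)=\rho_L(x)-\rho_{L+V_\omega}(x).\tag{3}$$

The usual likelihood spectrum with floating offset is $S(\omega|L_0)$. For Gaussian errors it is the weighted periodogram.

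The function $\rho_L$ is invariant under translations in $L$ and inherits (2). Let $\hat x$ be the residual of the fit in $L$, so that $\nabla\rho(\hat x)\perp L$. Apply (2) at $\hat x$ with displacement $h-a$, and minimize over $a\in L$. This gives

$$\frac{{\rm dist}(h,L)^2}{2\kappa}\le\rho_L(x+h)-\rho_L(x)-\nabla\rho(\hat x)\cdot h\le\frac{\kappa\,{\rm dist}(h,L)^2}{2}.\tag{4}$$

In particular $\nabla\rho_L(x)=\nabla\rho(\hat x)$.

With $d=\dim L$ we also introduce a volume factor and a measure on $L^\perp$:

$$U_L(x)=(2\pi)^{-d/2}\int_L e^{\rho_L(x)-\rho(x-a)}\,da,\qquad d\mu_L(y)=Z^{-1}(2\pi)^{d/2}e^{-\rho_L(y)}\,dy.\tag{5}$$

By (2) and Fubini's theorem, for $L\supseteq L_0$ and any $G\ge0$ invariant under $L$,

$$\kappa^{-d/2}\le U_L\le\kappa^{d/2},\qquad \mathbb E\,G=\int G\,U_L\,d\mu_L .\tag{6}$$

Taking $G=1$ gives $\int U_L\,d\mu_L=1$, so the total mass of $\mu_L$ also lies between $\kappa^{-d/2}$ and $\kappa^{d/2}$.

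# III. FROM RANKED PEAKS TO CHAINS OF LINES

Consider evenly sampled Gaussian data, and let $\Omega$ consist of an interval below the Nyquist frequency together with its mirror image. The two highest peaks are then equal, so the second exceeds $z$ with probability at least $e^{-z}$. A model with $M$ independent ordinates gives at most $M^2e^{-2z}/2$. No choice of $M$ can correct this, and the counting itself must be changed.

Let $\omega$ be regular for $L$. Denote by $\Pi$ the plane orthogonal to $L$ inside $L+V_\omega$. For a unit vector $u\in\Pi$ let $\theta(u)\in\mathbb R^2$ be the unique vector with $A\theta(u)-u\in L$. With $A'=dA/d\omega$, define

$$b=A'(\omega)\,\theta(u),\qquad v={\rm dist}(b,\,L+V_\omega),\qquad L'=L+V_\omega+\mathbb R\,b.\tag{7}$$

When $S(\omega|L)>0$ the fitted sinusoid equals $Ru$ modulo $L$, for a unique amplitude $R>0$ and a unique phase $u$. Passing from $L$ to $L'$ adds the three directions in which this sinusoid changes with its amplitude, phase and frequency.

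Fix a level $z>0$. An *upcrossing* of $S(\cdot|L)$ is a regular $\omega\in\Omega$ with $S=z$ and $\partial_\omega S>0$. A *chain of $k$ lines* is a sequence $\omega_1<\dots<\omega_k$ such that

- $\omega_j$ is an upcrossing of $S(\cdot|L_{j-1})$, with fitted phase $u_j$;
- $L_j=L_{j-1}'$ is formed as in (7) from $\omega_j$ and $u_j$.

In practice one takes the candidate of lowest frequency and locates the point where its left flank crosses $z$. One adds three columns to the fit, recomputes the spectrum and moves to the next candidate. An exact alias of an earlier line is no longer a regular frequency.

To each step we attach the rate

$$r(\omega,u|L)=\sqrt{z/\pi}\;e^{-z}\,v,\tag{8}$$

which does not involve the shape of the error distribution. Writing $\oint du$ for the integral over the unit circle of $\Pi$, we put

$$\tau(z)=\sqrt{z/\pi}\;e^{-z}J,\qquad J=\int_\Omega d\omega\oint\frac{du}{2\pi}\,v(\omega,u|L_0).\tag{9}$$

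This is the mean number of upcrossings for Gaussian errors [6,7]. When the phases are covered uniformly, $v$ is close to the weighted standard deviation $s_t$ of the times. Then $\tau\approx W\sqrt z\,e^{-z}$ with $W=Bs_t/\sqrt\pi$ [7]. This approximation is used only in Section VII.

The departure from Gaussian errors is carried by the factors

$$w=\frac{\sqrt{2z}\;\nabla\rho_L(x)\cdot u}{R^2},\qquad \Xi=\frac{U_{L_k}(x)}{U_{L_0}(x)}\prod_{j=1}^k w_j,\tag{10}$$

where $w_j$ refers to the $j$-th step. Both equal one when $\kappa=1$.

# IV. STATISTICAL PROPERTIES OF THE CHAINS

The central result is the following. *Under the null hypothesis, for every $N$, $k$, $z>0$ and every measurable function $g\ge0$ of $(\omega_1,u_1,\dots,\omega_k,u_k)$,*

$$\mathbb E\sum_{\rm chains}g\,\Xi=\int_{\omega_1<\dots<\omega_k}g\prod_{j=1}^k r(\omega_j,u_j|L_{j-1})\,\frac{d\omega_j\,du_j}{2\pi}.\tag{11}$$

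The integrals run over regular frequencies of $\Omega$, and points with $v=0$ contribute nothing.

### A. A Single Step

Fix $L\supseteq L_0$. Let $G(\omega,u,x)\ge0$ be measurable and, for fixed $(\omega,u)$, invariant under translations of $x$ in $L'$. We show that

$$\int d\mu_L(x)\sum_{\rm upcrossings}w\,G=\int_\Omega d\omega\oint\frac{du}{2\pi}\;r(\omega,u|L)\int G\,d\mu_{L'}.\tag{12}$$

Write $F=\rho_L$ and $F_1=\rho_{L+V_\omega}=\min_\theta F(x-A\theta)$. At regular frequencies the minimizer is unique and continuous in $(\omega,x)$, by (4). The envelope theorem then shows that $S$ is continuously differentiable, with $\partial_\omega S=R\,\nabla F_1\cdot b$. Since $\nabla F_1\perp L+V_\omega$, this is

$$\partial_\omega S=R\,v\;\nu\cdot\nabla F_1,\tag{13}$$

where $\nu$ is the unit vector along the component of $b$ orthogonal to $L+V_\omega$. In particular $v>0$ at an upcrossing.

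For fixed $\omega$, split $L^\perp$ into the parallel planes $y+\Pi$, with $y\perp L+V_\omega$. In each plane take polar coordinates $(s,u)$ about the point $\tilde x(y)$ where $F$ is smallest. Then $dx=dy\,s\,ds\,du$. The fitted amplitude and phase of the point $\tilde x+su$ are $s$ and $u$, and its spectrum is

$$S=D(s),\qquad D(s)=F(\tilde x+su)-F_1(y).$$

We have $D(0)=D'(0)=0$, and $D'(s)\ge s/\kappa$ by (4). The level set $S=z$ thus meets each ray at exactly one point $s=R(y,u)$, where $D'(R)=\nabla F(x)\cdot u>0$.

It follows that $\{(\omega,x):S=z\}$ is a $C^1$ hypersurface on which $\nabla S\neq0$. Its surface measure divided by $|\nabla S|$, usually written $\delta(S-z)\,d\omega\,dx$, can be evaluated by solving either for $\omega$ or for $s$. These are the area and coarea formulas [17]. They give, for this particular $z$ and any measurable $H\ge0$,

$$\int dx\sum_{\rm upcrossings}H=\int d\omega\int dy\oint du\;H\,(\partial_\omega S)^+\,\frac{R}{D'(R)}.\tag{14}$$

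Take $H=w\,G\,e^{-F}$. On the level set $F=F_1(y)+z$. By (10) and (13) the factors $R^2/D'(R)$ cancel, and the right side of (14) becomes

$$\sqrt{2z}\,e^{-z}\int d\omega\oint du\;v\int dy\;G\,e^{-F_1(y)}\,(\nu\cdot\nabla F_1)^+ .$$

For fixed $(\omega,u)$ write $y=y'+\eta\nu$ with $y'\perp L'$. By its invariance, $G$ depends on $x$ only through $y'$. As a function of $\eta$, $F_1$ is convex, tends to infinity, and has minimum $\rho_{L'}(y')$. Therefore

$$\int_{-\infty}^{\infty}e^{-F_1}(\partial_\eta F_1)^+\,d\eta=e^{-\rho_{L'}(y')}.\tag{15}$$

Since $\dim L'=\dim L+3$, the normalizations in (5) supply a factor $(2\pi)^{-3/2}$. Finally $(2\pi)^{-3/2}\sqrt{2z}\,e^{-z}v=r/2\pi$, which proves (12).

### B. Several Steps

By (6), the left side of (11) equals

$$\int d\mu_{L_0}\sum_{\rm chains}g\,U_{L_k}\prod_{j=1}^k w_j .$$

Fix $(\omega_1,u_1)$. The later spectra, their upcrossings and phases, the factors $w_2,\dots,w_k$ and $U_{L_k}$ are all invariant under translations of $x$ in $L_1$. The sum over the continuations of the chain is therefore an admissible $G$ in (12).

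Applying (12) extracts the first rate and leaves an expression of the same form, with $L_1$ in place of $L_0$ and with frequencies above $\omega_1$. After $k$ applications only $\int U_{L_k}\,d\mu_{L_k}=1$ remains. This proves (11). No independence between different frequencies has been assumed.

### C. Size of the Correction

Adding (4) to the same inequality with the two points exchanged shows that the difference quotients of $D'$ lie between $1/\kappa$ and $\kappa$. Since $D(R)=z$ and $D'(R)^2=2\int_0^RD''D'\,ds$, both $R^2$ and $D'(R)^2$ lie between $2z/\kappa$ and $2\kappa z$. Hence $\kappa^{-3/2}\le w\le\kappa^{3/2}$. With (6) and $\dim L_k=3k+q$ we obtain

$$\kappa^{-(3k+q)}\le\Xi\le\kappa^{3k+q}.\tag{16}$$

The exponent is the number of fitted parameters. It depends neither on $N$ nor on $z$.

Only displacements $h\in L_k$ were used in deriving (16). So $\kappa$ may be replaced there by the best constant in (2) for such displacements. For the errors (1) this constant is at most

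$$\max_{h\in L_k,\ |h|=1}\ \sum_i\kappa_ih_i^2,$$

because $\sum_i h_i^2/\kappa_i\ge1/\sum_i\kappa_ih_i^2$ when $|h|=1$. This is a weighted mean of the ratios $\kappa_i$, so a few very asymmetric points of small weight matter little.

# V. NULL HYPOTHESIS DISTRIBUTIONS AND ASSESSMENT OF SIGNIFICANCE

### A. A Joint p-Value

Fix $k$ and $z$ in advance, and let $r_j$ be the rate (8) at the $j$-th step of a chain. *Under the null hypothesis, for every $\alpha>0$,*

$$p=\frac{B^k}{k!}\,\frac{r_1\cdots r_k}{\Xi}\qquad\text{satisfies}\qquad \Pr(\text{some chain has }p\le\alpha)\le\alpha.\tag{17}$$

Indeed, take $g=1/(r_1\cdots r_k)$ in (11). The right side is then at most $B^k/k!$, so $\mathbb E\sum1/p\le1$, and Markov's inequality gives (17).

The statement covers all chains at once, so the candidates may be picked by any inspection of the data. It contains no worst-case constant. The rates and the $w_j$ come directly from the fits. The two volume factors are integrals of dimension $q$ and $3k+q$, and replacing them with the appropriate bounds from (6) only increases $p$.

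### B. Closed Form for $k$ Lines

For $0<\beta\le1$, call a chain *$\beta$-resolved* if for $j=2,\dots,k$

$${\rm dist}(a,L_{j-1})\ge\beta\,{\rm dist}(a,L_0)\qquad\text{for all }a\in V_{\omega_j}.\tag{18}$$

Thus the earlier lines leave at least a fraction $\beta$ of the norm of any sinusoid at the new frequency. *For every sampling and every $N$,*

$$\boxed{\ \Pr(\text{a }\beta\text{-resolved chain of }k\text{ lines exists at level }z)\le\kappa^{3k+q}\,\beta^{1-k}\,\frac{\tau(z)^k}{k!}\ }\tag{19}$$

To prove this we compare the rates before and after the earlier lines are fitted. Choose the coordinates $\theta$ so that ${\rm dist}(A\theta,L_0)=|\theta|$, and put $\varphi(\theta)={\rm dist}(A'\theta,L_0+V_\omega)$. This is a seminorm, equal to $v(\cdot|L_0)$ on the unit circle.

For $L=L_{j-1}$, identify $u$ with its coordinates in an orthonormal basis of $\Pi$, so that $\theta(u)=Tu$ for a $2\times2$ matrix $T$. Condition (18) gives $\|\beta T\|\le1$. Since $L\supseteq L_0$, we also have $v(\omega,u|L)\le\varphi(Tu)$. A matrix of norm at most one is a convex combination of orthogonal matrices, and $\varphi$ is convex. Consequently

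$$\oint v(\omega,u|L)\,du\le\beta^{-1}\oint\varphi(\beta Tu)\,du\le\beta^{-1}\oint v(\omega,u|L_0)\,du.\tag{20}$$

Let $g$ in (11) be the indicator of (18). The $j$-th condition does not involve $u_j$, so we can integrate over $u_k,u_{k-1},\dots,u_1$ in turn, using (20) for $j\ge2$. The remaining integrand is symmetric in the frequencies, and its integral over the ordered region is $\beta^{1-k}\tau^k/k!$. By (16), the mean number of resolved chains is at most $\kappa^{3k+q}$ times this value, which proves (19).

The level need not be fixed in advance. Choose $z_0\ge1/2$, and let $z^*$ be the supremum of the levels $z$ such that a resolved chain exists at every level in $[z_0,z]$. The event $z^*>z$ implies a chain at level $z$. Hence the right side of (19), evaluated at $z^*$, is a valid p-value. If there is no chain at $z_0$, the p-value is set to one.

### C. The Highest Peak

Let $\Omega$ be one interval, all of whose frequencies are regular for $L_0$. *Then*

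$$\Pr\Big(\max_\Omega S(\omega|L_0)>z\Big)\le\kappa^{q+2}e^{-z}+\kappa^{q+3}\,\tau(z),\tag{21}$$

*and at any fixed regular frequency*

$$\kappa^{-(q+2)}e^{-z}\le\Pr(S>z)\le\kappa^{q+2}e^{-z}.\tag{22}$$

For (22), the polar coordinates of Section IV A and (6) give the density of $S$ at $z$ as

$$e^{-z}\int d\mu_{L_0+V_\omega}\oint\frac{du}{2\pi}\;U_{L_0}\,\frac{R}{D'(R)}.$$

The mass of the measure, the factor $U_{L_0}$ and the ratio $R/D'(R)$ differ from one by at most the factors $\kappa^{(q+2)/2}$, $\kappa^{q/2}$ and $\kappa$. Integration over the level gives (22).

For (21), note that by the area formula the series for which $S=z$ and $\partial_\omega S=0$ at some frequency form a null set. A maximum above $z$ therefore requires, almost surely, either $S>z$ at the left end of $\Omega$ or an upcrossing. By (11) and (16) the mean number of upcrossings lies between $\kappa^{-(q+3)}\tau$ and $\kappa^{q+3}\tau$, and (21) follows.

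For $\kappa=1$, (21) is the Davies–Baluev bound. For $\kappa>1$, (22) replaces the appeal to Wilks' theorem in [2] with a relative error bound that is uniform in $z$ and $N$.

### D. Sharpness of the Bound

Fix $k$, $z$, $\beta<1$ and $\lambda>0$. *There are samplings and search regions, with Gaussian errors and $\tau$ arbitrarily close to $\lambda$, for which the probability in (19) is at least $e^{-\lambda}\lambda^k/k!$, up to an arbitrarily small error.* For small $\tau$, therefore, $\tau^k/k!$ cannot be lowered by any constant factor.

Choose an integer $I$ so large that $\ell=\lambda e^z\sqrt{\pi/z}/I<\pi$. For an integer $K\ge1$, take unit errors, a constant background and

$$t=\pm1+\frac{m}{(2I+1)K}\quad(m=0,\dots,2I),\qquad\Omega=\bigcup_{l=1}^I\,[2\pi Kl,\ 2\pi Kl+\ell].$$

At $\omega=2\pi Kl+\delta$, as $K\to\infty$, the vector $e^{i\omega t}$ tends to $e^{2\pi ilm/(2I+1)}e^{\pm i\delta}$. The convergence is uniform in $\delta$, and holds also for the derivative in $\delta$.

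In this limit the $I$ intervals occupy mutually orthogonal four-dimensional spaces, all orthogonal to the constants. Their spectra are independent, and fitting a line in one interval leaves the others unchanged. In each interval $v=1$, so $\tau=\lambda$, and

$$S=\tfrac14\,|\xi_+e^{-i\delta}+\xi_-e^{i\delta}|^2$$

for two complex Gaussian variables $\xi_\pm$. This is a constant plus a sinusoid of period $\pi$, so it has at most one upcrossing in the interval. By (11) it has one with probability $\lambda/I$.

A resolved chain thus exists in the limit with probability at least $\Pr({\rm Binomial}(I,\lambda/I)\ge k)$. The equations of a chain form a triangular system with nonzero diagonal derivatives, so almost surely the chain persists for large finite $K$. Fatou's lemma transfers the lower bound to $K\to\infty$. Letting $I\to\infty$ then gives $\Pr({\rm Poisson}(\lambda)\ge k)\ge e^{-\lambda}\lambda^k/k!$.

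# VI. ERRORS OF UNKNOWN SCALE

A common underestimate of the errors raises all the peaks together, and could imitate a joint excess. To exclude this, suppose that the true errors are an unknown multiple of the quoted ones. Assume that $\rho$ is positively homogeneous of degree two, as (1) is, and that $N>3k+q$.

Define the chains through the upcrossings of a level $\zeta\in(0,1)$ by $S(\omega|L)/\rho_L(x)$. This is the normalization used in the Lomb–Scargle method. The chains are invariant under a rescaling of $x$, so the unknown multiple can be set to one.

The crossing condition is now $F-F_1/(1-\zeta)=0$, and the derivative of its left side in $\omega$ is $\partial_\omega S/(1-\zeta)$. In the plane $y+\Pi$ the condition reads $D(s)=z(y)$, with $z(y)=\zeta F_1(y)/(1-\zeta)$. We define $w$ with this $z(y)$. It is scale invariant and obeys the same bounds as before.

Repeating Section IV A, the quantity $\sqrt{2z}\,e^{-z}e^{-\rho_{L'}}$ obtained after (15) is replaced by $\psi(\rho_{L'})$, where

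$$\psi(a)=\frac{\sqrt{2\zeta}}{(1-\zeta)^{3/2}}\int_a^\infty\sqrt f\;e^{-f/(1-\zeta)}\,df .$$

Let $n=\dim L^\perp$. For scale invariant $G$, radial integration in the $n-3$ dimensions of $y'$ gives

$$\frac{\int G\,\psi(\rho_{L'})\,dy'}{\int G\,e^{-\rho_{L'}}\,dy'}=\frac{\int_0^\infty\psi(a)\,a^{(n-5)/2}\,da}{\Gamma(\frac{n-3}2)}=\sqrt{2\zeta}\,(1-\zeta)^{(n-3)/2}\,\frac{\Gamma(\frac n2)}{\Gamma(\frac{n-1}2)} .$$

Thus (12) holds for such $G$, with $\sqrt{z/\pi}\,e^{-z}$ replaced by

$$c_n(\zeta)=\sqrt{\zeta/\pi}\;(1-\zeta)^{(n-3)/2}\,\frac{\Gamma(\frac n2)}{\Gamma(\frac{n-1}2)}.\tag{23}$$

We iterate as in Section IV B, but omit $U_{L_k}$, which is not scale invariant. The last integral is then the mass of $\mu_{L_k}$. Bounding this mass and $U_{L_0}$ by (6), bounding the $w_j$ as before, and using (20), we find

$$\Pr(\text{a }\beta\text{-resolved chain exists at level }\zeta)\le\kappa^{3k+q}\,\beta^{1-k}\,\frac{J^k}{k!}\prod_{j=0}^{k-1}c_{N-q-3j}(\zeta).\tag{24}$$

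For $k=1$ and $\kappa=1$ the right side is the upcrossing number given in [7] for the normalized periodogram.

# VII. COMPARISON WITH THE PUBLISHED SUPER-KAMIOKANDE ANALYSES

The numbers in this section are estimates, because $J$ is taken from the uniform coverage approximation and not from (9). The SK-I series spans 1871 days [1]. With uniform weights this gives $W\approx262$ for the band 0–50 cycles/year, and $W\approx183$ for the band 1–36. In the 5 day series the ratios $\kappa_i$ range from 1.07 to 1.46, with mean 1.182 [3].

### A. 5 Day Data: The Highest Peak

| Spectrum | Band | Height | $\tau$ | Published Monte Carlo |
|---|---|---|---|---|
| Weighted [2] | 0–50 | 10.844 | 1.7% | 1.86% |
| Asymmetric [2] | 0–50 | 9.22 | 7.9% | 12.1% |
| Asymmetric, errors interchanged [2] | 0–50 | 13.17 | 0.18% | 0.21% |
| Weighted [3] | 1–36 | 11.24 | 0.81% | 0.98% |
| Asymmetric [3] | 1–36 | 13.24 | 0.12% | 0.12% |

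*Tab. 1 – Upcrossing number and published significance of the line near 9.42 cycles/year*

The last row uses the spectrum (3). Even with the worst ratio $\kappa=1.46$, equation (21) limits its false alarm probability to about 0.54% under the error law of [3].

The largest discrepancy is in the second row. As we read [2], its simulation draws upward fluctuations with $\sigma_{\rm up}$, whereas its likelihood weights them with $\sigma_{\rm down}$. This mismatch may account for the enhanced tails reported there. It is absent in the third row.

### B. 5 Day Data: Several Peaks

| $k$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| Threshold, $\kappa=1$ | 11.4 | 8.7 | 7.6 | 7.0 |
| Threshold, $\kappa=1.2$ | 12.2 | 9.4 | 8.3 | 7.7 |
| $k$-th peak, weighted [2] | 10.84 | 9.28 | 8.82 | 6.69 |
| $k$-th peak, asymmetric [2] | 9.22 | 8.97 | 8.23 | 6.55 |

*Tab. 2 – Levels at which (19) equals 1%, for $W=262$, $q=1$ and $\beta=0.9$, rounded upward*

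The value 1.2 is representative of the weighted mean in Section IV C. Three lines are significant at a height almost four units below that required of a single line, whatever the aliasing.

The second and third weighted peaks exceed their thresholds. The corresponding asymmetric peaks fall between the two rows of thresholds, where the sharper formula (17) is needed. Deciding whether these peaks form a chain requires the successive fits, which have not been performed here.

### C. The 22 Year Series

For 8034 days and frequencies up to 0.2 per day, the inequality $s_t\le4017$ days gives $W\lesssim2850$. If $\kappa=1.46$ also covers the later data, (21) places the 2% false alarm threshold below 14.8.

The simulated threshold in [4] is 19.48. That analysis keeps the offset fixed at the sample average, so its statistic differs from (3), and the two numbers do not contradict each other. The comparison suggests that fitting the offset, and calibrating with the error law of the likelihood, would allow a considerably lower threshold.

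# VIII. ASSUMPTIONS IN THE ERRORS HANDLING

The results require the noise to follow the law whose likelihood is maximized, with errors regarded as fixed. They do not decide between the conventions of [2] and [3], and they do not model a dependence of the quoted errors on the measured flux. The background must be either known or fitted at each frequency. If several values of $k$ are tried, the false alarm probability must be shared among them.

A significant chain rejects the hypothesis of no modulation, but does not establish each of its lines. Known periodicities, such as the annual one, can be included in $L_0$. To test the hypothesis that at most $m$ lines are real, one includes $m$ trial frequencies in $L_0$ and rejects only if every choice of them leads to rejection. One of the choices is the true one, so this test keeps the stated false alarm probability.

# IX. SUMMARY

The significance of several peaks of a likelihood spectrum has been derived without an effective number of independent frequencies, a large-sample limit or Gaussian errors. The identity (11) gives the joint p-value (17) for any sampling. Its closed form (19) costs at most one factor $\kappa$ per fitted parameter, and for Gaussian errors its leading term $\tau^k/k!$ cannot be improved. Equations (21) and (22) extend the Davies–Baluev and Wilks formulas to asymmetric errors at finite $N$, and (24) removes the need to know the scale of the errors.

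For the SK-I data the formulas give thresholds for the joint excess noticed in [2]. They are not in themselves evidence for a modulation of the solar neutrino flux.

# REFERENCES

[1] J. Yoo et al., "A search for periodic modulations of the solar neutrino flux in Super-Kamiokande-I", Phys. Rev. D 68 (2003) 092002

[2] G. Ranucci, "Likelihood scan of the Super-Kamiokande I time series data", Phys. Rev. D 73 (2006) 103003

[3] P. A. Sturrock, "Power-spectrum analysis of Super-Kamiokande solar neutrino data, taking into account asymmetry in the error estimates", hep-ph/0601251

[4] K. Abe et al., "Search for periodic time variations of the solar $^8$B neutrino flux between 1996 and 2018 in Super-Kamiokande", arXiv:2311.01159

[5] L. Ren et al., "Comparative periodogram analysis of 22 years of Super-Kamiokande solar $^8$B neutrino data: classical, phase-based, and information theoretic methods", arXiv:2607.27979

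[6] R. B. Davies, "Hypothesis testing when a nuisance parameter is present only under the alternative", Biometrika 74 (1987) 33–43; linear model case, Biometrika 89 (2002) 484–489

[7] R. V. Baluev, "Assessing the statistical significance of periodogram peaks", Mon. Not. R. Astron. Soc. 385 (2008) 1279, arXiv:0711.0330

[8] E. Gross and O. Vitells, "Trial factors for the look elsewhere effect in high energy physics", Eur. Phys. J. C 70 (2010) 525

[9] M. Süveges, "Extreme-value modelling for the significance assessment of periodogram peaks", arXiv:1212.0645

[10] J. Fan and W.-X. Zhou, "Guarding against spurious discoveries in high dimensions", arXiv:1512.01617

[11] R. V. Baluev, "Detecting multiple periodicities in observational data with the multi-frequency periodogram. I. Analytic assessment of the statistical significance", arXiv:1308.6463

[12] A. E. Bayer, U. Seljak and J. Robnik, "Self-calibrating the look-elsewhere effect: fast evaluation of the statistical significance using peak heights", arXiv:2108.06333

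[13] J.-M. Azaïs, Y. De Castro and S. Mourareau, "Testing Gaussian process with applications to super-resolution", arXiv:1706.00679; J.-M. Azaïs, F. Dalmao and Y. De Castro, "Second maximum of a Gaussian random field and exact (t-)spacing test", arXiv:2406.18397

[14] G. Foster, "The CLEANest Fourier spectrum", Astron. J. 109 (1995) 1889

[15] R. A. Fisher, "Two new properties of mathematical likelihood", Proc. R. Soc. London A 144 (1934) 285–307

[16] I. M. Skovgaard, "On the density of minimum contrast estimators", Ann. Statist. 18 (1990) 779–789

[17] L. C. Evans and R. F. Gariepy, "Measure theory and fine properties of functions", CRC Press (1992), chap. 3
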